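\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A diagonal argument for colorings of closed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\boraxi}{{\bf\Sigma}^{0}_{\xi}}
\newcommand{\borxi}{{\bf\Delta}^{0}_{\xi}}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15,
Secondary: 54H05}

\ufootnote{{\it Keywords and phrases.}~Borel chromatic number, closed graph,
universal set, Baire category}

\noindent{\bf Abstract.} We give a short proof, by diagonalization, of a theorem of
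Lecomte and Zelen\'y: whatever the countable ordinal $\xi\geq 1$, some closed graph has a
Borel coloring with two colors but no $\borxi$-measurable coloring with finitely many colors.

\section{Introduction}

A {\it coloring} of a binary relation $R$ on a Polish space $X$ is a map
$c:X\rightarrow\omega$ taking different values at any two $R$-related points. It is
{\it finite} if its range is finite. The theory of Borel colorings goes back to Kechris,
Solecki and Todor\v cevi\'c [K-S-T], and Lecomte and Zelen\'y began in [L-Z1] to refine it
level by level in the Borel hierarchy.\bigskip

A simple relation may need complicated colorings. For each countable ordinal $\xi\geq 1$, a
difference of two closed sets with Borel chromatic number two and no $\borxi$-measurable
coloring is built in [L-Z2]. An irreflexive closed relation on $\Baire$ always has a
continuous coloring, so for closed relations the question concerns finite colorings. It is
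settled in [L-Z3].\bigskip

\noindent{\bf Theorem} (Lecomte, Zelen\'y) {\it For each countable ordinal $\xi\geq 1$, there
is a partial injection $f:\Baire\rightarrow\Baire$, with disjoint domain and range, whose
graph $\Gr(f)$ is closed in $\Baire\times\Baire$ and has no $\borxi$-measurable finite
coloring. The Borel chromatic number of $\Gr(f)$ is two, and its $\borxi$ chromatic number
is $\aleph_0$.}\bigskip

The proof in [L-Z3], which is the only earlier one that we know, is an induction on the
number of colors. It rests on sets, topologies and homeomorphisms built by transfinite
induction in [L-Z2], after M\'atrai [M]. A forcing counterpart of M\'atrai's method, based
on an untagging lemma, is developed in [G-L-T-Z] and applied there to countable
colorings.\bigskip

The proof below uses no induction and no change of topology, and quotes only textbook facts
about Borel sets. We work in $2^\omega\times\Baire$, and defeat the map with code $\alpha$
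on the fiber $\{\alpha\}\times\Baire$. In this fiber, we find two basic open sets in which
the same color is comeager, and send one onto the other by a translation. Any translation
produces a monochromatic edge, so we are free to choose one that makes the graph closed.
The ordinal $\xi$ appears only in the choice of a universal set.\bigskip

The ingredients have precedents. Diagonalization against a universal set, fiber by fiber, is
used in the study of Borel chromatic numbers by Todor\v cevi\'c and Vidny\'anszky [T-V].
Hiding a given real in the sum of two generic reals is folklore. Definition \ref{good} is
adapted from the induction step of [L-Z3], where each end of an edge records the basic open
set containing the other end. The use of a homeomorphism to get a monochromatic edge from
comeager sets also appears there.

\section{Good pairs}

\noindent{\bf Notation.} If $s\in\omega^{<\omega}$ and $z\in\Baire$, then $|s|$ is the length
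of $s$, $sz$ is the concatenation, and $N_s:=\{ sz\mid z\in\Baire\}$. We write $A_\alpha$ for
the section $\{ x\mid (\alpha ,x)\in A\}$. The symbol $\oplus$ denotes binary addition without
carry on $\omega$, extended coordinatewise to $\Baire$. It makes $\Baire$ an abelian
topological group in which each element is its own inverse.\bigskip

We will use the following classical facts.
\begin{itemize}
\item[(F1)] A Borel set which is not meager in $N_u$ is comeager in $N_v$ for some $v$
extending $u$ (see 8.26 in [K]).

\item[(F2)] If $A\subseteq 2^\omega\times\Baire$ is Borel and $V\subseteq\Baire$ is open, then
$\{\alpha\in 2^\omega\mid A_\alpha\mbox{ is comeager in }V\}$ is Borel (see 16.1 in [K]).

\item[(F3)] If $B\subseteq 2^\omega$ is Borel, then there is a map $w:B\rightarrow\Baire$ whose
graph is closed in $2^\omega\times\Baire$ (invert a continuous bijection from a closed subset
of $\Baire$ onto $B$; see 13.7 in [K]).

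\item[(F4)] If $Y$ is Polish and $1\leq\xi <\omega_1$, then there is a Borel set
$U\subseteq 2^\omega\times Y$ such that each $\boraxi$ subset of $Y$ is a section $U_\alpha$
(see 22.3 in [K]).
\end{itemize}

\begin{defi}\label{good} A pair $(s,t)$ of elements of $\omega^{<\omega}$ of the same length
$n\geq 1$ is {\bf good} if $s(0)<t(0)<n$ and $s\big( t(0)\big) =n$.\end{defi}

The point is that a good pair $(s,t)$ can be read off any $(x,y)\in N_s\times N_t$: it consists
of the initial segments of $x$ and $y$ of length $x\big( y(0)\big)$.

\begin{lem}\label{cover} If finitely many Borel sets cover $\Baire$, then there is a good pair
$(s,t)$ such that one of these sets is comeager in $N_s\cup N_t$.\end{lem}

\noindent{\bf Proof.} For each $j\in\omega$, Baire's theorem and (F1) give
$u_j\in\omega^{<\omega}$, starting with $j$, such that one of the sets is comeager in
$N_{u_j}$. The same set works for all $j$ in some infinite $J\subseteq\omega$. Choose
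$i\in J$, then $j\in J$ with $j>\max (i,|u_i|)$, and then $n>\max (j,|u_j|)$. As
$|u_i|<j<n$, we can extend $u_i$ to $s\in\omega^n$ with $s(j)=n$. Any extension
$t\in\omega^n$ of $u_j$ completes the pair.\hfill$\square$

\section{Proof of the main result}

The way we obtain a closed graph is already visible in a simple case.\bigskip

\noindent{\bf Example.} Let $B\subseteq 2^\omega$ be Borel, and $w$ be given by (F3). For
$\alpha\in B$ and $z\in\Baire$, put $f(\alpha ,z):=\big(\alpha ,z\oplus w(\alpha )\big)$. The
domain of $f$ is as complicated as $B$. However, $\Gr(f)$ is closed, since
$f(\alpha ,z)=(\alpha ,z')$ exactly when $(\alpha ,z\oplus z')\in\Gr(w)$.\bigskip

The main lemma puts together one such map for each good pair.\bigskip

\noindent{\bf Lemma} {\it Let $(A^k)_{k\in\omega}$ be a sequence of Borel subsets of
$X:=2^\omega\times\Baire$. Then there is a partial injection $f:X\rightarrow X$ such that
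\begin{itemize}
\item[(a)] the domain and the range of $f$ are disjoint Borel sets, and
$(\alpha ,x)\mapsto x(0)$ is a coloring of $\Gr(f)$,

\item[(b)] $\Gr(f)$ is closed in $X\times X$,

\item[(c)] for each $\alpha\in 2^\omega$ such that finitely many of the sections $A^k_\alpha$
cover $\Baire$, there are $k\in\omega$ and $x,y\in A^k_\alpha$ with
$f(\alpha ,x)=(\alpha ,y)$.
\end{itemize}}

\noindent{\bf Proof.} Let $\big( (s_p,t_p)\big)_{p\in\omega}$ list the good pairs without
repetition. We put
$$C_p:=\{\alpha\in 2^\omega\mid\exists k\in\omega ~~A^k_\alpha\mbox{ is comeager in }
N_{s_p}\cup N_{t_p}\}$$
and $B_p:=C_p\setminus\bigcup_{q<p}C_q$. The $B_p$'s are pairwise disjoint, and Borel by
(F2). Let $w_p:B_p\rightarrow\Baire$ be given by (F3). We define
$$f(\alpha ,s_pz):=\Big(\alpha ,t_p\big( z\oplus w_p(\alpha )\big)\Big)\qquad
\mbox{for }p\in\omega ,~\alpha\in B_p\mbox{ and }z\in\Baire .$$

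\noindent (a) The map $f$ preserves the first coordinate, and induces a bijection from
$N_{s_p}$ onto $N_{t_p}$ above each $\alpha\in B_p$. So it is injective, with domain
$\bigcup_p~(B_p\times N_{s_p})$ and range $\bigcup_p~(B_p\times N_{t_p})$. Both assertions
follow, since the $B_p$'s are disjoint and $s_p(0)\neq t_p(0)$.\bigskip

\noindent (b) Assume that $f(\alpha_m,x_m)=(\alpha_m,y_m)$ for each $m\in\omega$, and that
$(\alpha_m,x_m,y_m)$ tends to $(\alpha ,x,y)$. Let $p_m$ be such that $\alpha_m\in B_{p_m}$.
Then $s_{p_m}$ and $t_{p_m}$ are the initial segments of $x_m$ and $y_m$ of length
$x_m\big( y_m(0)\big)$. For large $m$, this length is $x\big( y(0)\big)$, so these segments
are eventually constant. We may therefore assume that $(p_m)$ is constant, with value $p$.

Write $x_m=s_pz_m$, $y_m=t_pz'_m$, $x=s_pz$ and $y=t_pz'$. Then
$w_p(\alpha_m)=z_m\oplus z'_m$ tends to $z\oplus z'$. As $\Gr(w_p)$ is closed, $\alpha\in B_p$
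and $w_p(\alpha )=z\oplus z'$. This means that $f(\alpha ,x)=(\alpha ,y)$.\bigskip

\noindent (c) By Lemma \ref{cover}, $\alpha$ is in $\bigcup_p C_p=\bigcup_p B_p$. Fix $p$ with
$\alpha\in B_p$, and $k$ such that $A^k_\alpha$ is comeager in $N_{s_p}\cup N_{t_p}$. The maps
$z\mapsto s_pz$ and $z\mapsto t_p\big( z\oplus w_p(\alpha )\big)$ are homeomorphisms from
$\Baire$ onto $N_{s_p}$ and $N_{t_p}$ respectively. So comeager many $z$ are sent into
$A^k_\alpha$ by both maps, and we let $x,y$ be the two images of such a
$z$.\hfill$\square$\bigskip

\noindent{\bf Proof of the Theorem.} The space $X$ is homeomorphic to
$(2\times\omega )^\omega$, and thus to $\Baire$, so we can work in $X$. Let $U$ be given by
(F4) for $Y:=X\times\omega$, and let $f$ be given by the main lemma for the Borel sets
$$A^k:=\big\{ (\alpha ,x)\in X\mid\big( (\alpha ,x),k\big)\in U_\alpha\big\} .$$
Then $f$ is a partial injection with disjoint domain and range, and its graph is closed.

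Let $c:X\rightarrow\omega$ be $\borxi$-measurable, with finite range. Its graph
$\bigcup_k~\big( c^{-1}(\{ k\} )\times\{ k\}\big)$ is a $\boraxi$ subset of $Y$, and is
therefore $U_\alpha$ for some $\alpha$. For this $\alpha$ and each $k$,
$$A^k_\alpha =\{ x\in\Baire\mid c(\alpha ,x)=k\} .$$
Finitely many of these sets cover $\Baire$, so (c) gives $x,y$ with $f(\alpha ,x)=(\alpha ,y)$
and $c(\alpha ,x)=c(\alpha ,y)$. Thus $c$ is not a coloring of $\Gr(f)$.

In particular, $\Gr(f)$ is not empty. By (a), the characteristic function of the domain of $f$
is a Borel coloring, and $(\alpha ,x)\mapsto x(0)$ is a continuous coloring. So the Borel and
$\borxi$ chromatic numbers of $\Gr(f)$ are two and $\aleph_0$
respectively.\hfill$\square$\bigskip

\noindent{\bf Remark.} The same argument gives the result of [L-Z2] quoted in the
introduction. Replace the good pairs with the pairs $(u0,u1)$, for $u\in\omega^{<\omega}$. By
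Baire's theorem and (F1), Lemma \ref{cover} now holds for countable covers. Hence so does (c),
and $\Gr(f)$ has no $\borxi$-measurable coloring at all. The proof of (a) is unchanged. The
proof of (b) still works when $x\neq y$, since $p_m$ is determined by the longest common
initial segment of $x_m$ and $y_m$, which is then eventually constant. So $\Gr(f)$ is its
closure minus the diagonal, a difference of two closed sets.

\section{References}

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology,
forcing, and graph colourings, {\it preprint} (2026), arXiv:2604.05554

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers,
{\it Adv. Math.} 141 (1999), 1--44

\noindent [L-Z1]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three
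levels, {\it Trans. Amer. Math. Soc.} 366, 5 (2014), 2345--2373

\noindent [L-Z2]\ \ D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of
Borel rectangles, {\it Topology Appl.} 166 (2014), 66--84

\noindent [L-Z3]\ \ D. Lecomte and M. Zelen\'y, Borel chromatic number of closed graphs,
{\it Fund. Math.} 234, 2 (2016), 163--169

\noindent [M]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences,
{\it Fund. Math.} 183, 2 (2004), 157--168

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel
graphs, {\it Invent. Math.} 226 (2021), 225--249

\end{document}
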